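\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Lk}{\operatorname{Lk}}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{\bf Non-existence of a 12-vertex complementary 6-pseudomanifold: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Abstract.} Bagchi and Datta proved that no
6-dimensional weak pseudomanifold on 12 vertices satisfies
complementarity. We give a short proof of their theorem. Once the
links of tetrahedra are known to be spheres, Alexander duality on the
five vertices outside a facet determines the homology of all the
remaining links at once. The proof needs no classification of
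3-manifolds, no lower bound theorem for manifolds and no regular
neighbourhood theory.
}

\section{Introduction and results}

A {\em simplicial complex} $K$ is a finite family of finite sets, its
{\em faces}, which is closed under taking subsets. We count the empty
set as a face. An {\em $i$-face} is a face with $i+1$ elements, and
the 2-faces and 3-faces are also called {\em triangles} and {\em
tetrahedra}. We write $f_i$ for the number of $i$-faces, $V(K)$ for
the set of vertices and $|K|$ for the geometric carrier. The {\em
link} of a face $\sigma$ is the complex
$$
\Lk(\sigma)=\{\tau\subseteq V(K)\setminus\sigma : \sigma\cup\tau\in K\}.
$$
In particular, $\Lk(\emptyset)=K$. We call $K$ a $d$-dimensional {\em
weak pseudomanifold} if its maximal faces (the {\em facets}) are all
$d$-faces and every $(d-1)$-face lies in exactly two facets. It is a
{\em pseudomanifold} if, moreover, one can pass from any facet to any
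other by crossing $(d-1)$-faces.

\begin{defn}
{\rm A complex $K$ is {\em complementary}, or satisfies {\em
complementarity}, if for every $X\subseteq V(K)$ we have $X\in K$ if
and only if $V(K)\setminus X\notin K$.}
\end{defn}

This condition comes from the study of small triangulations. Brehm and
K\"uhnel \cite{bk} showed that a combinatorial $d$-manifold other than
a sphere has at least $3d/2+3$ vertices. Those attaining the bound are
complementary, by Arnoux and Marin \cite{am}, and Datta \cite{d1}
proved the converse. For pseudomanifolds, Datta obtained the following
in \cite{d2}\,:

\begin{prop}\label{datta}
A complementary pseudomanifold of dimension $d$, $1\leq d\leq 6$, is
the $6$-vertex real projective plane, or is the $9$-vertex complex
projective plane, or has dimension $6$ and $12$ vertices.
\end{prop}

The main result of Bagchi and Datta \cite[Theorem 2]{bd2} removes the
last alternative. The purpose of this note is to give a simpler proof
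of that result\,:

\begin{theo}\label{main}
No $6$-dimensional weak pseudomanifold on $12$ vertices is
complementary.
\end{theo}

The proof in \cite{bd2} first shows that tetrahedra have spherical
links, and then treats triangles, edges and vertices in turn. For
triangles it uses the enumeration of 9-vertex 3-manifolds by Altshuler
and Steinberg \cite{as}. For edges it uses a calculation of the
intersection numbers of facets, a connectivity theorem from \cite{bk},
and a recognition theorem for 10-vertex 4-spheres, proved there by
means of collapsing and regular neighbourhoods. For vertices it uses
the Brehm--K\"uhnel bound.

We replace these three stages by one observation. Fix a facet
$\alpha$. For $\sigma\subseteq\alpha$, let $K_\sigma$ consist of the
faces of $\Lk(\sigma)$ which are disjoint from $\alpha$. Then
complementarity says precisely that $K_\sigma$ and
$K_{\alpha\setminus\sigma}$ are Alexander duals of each other. Since
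$\alpha$ has seven vertices, one of $\sigma$ and
$\alpha\setminus\sigma$ has at least four. So the first stage already
suffices to show that the complex is a homology manifold, and
Poincar\'e duality then gives a contradiction. We also shorten the
first stage\,: a single argument (Lemma \ref{circle}) takes the place
of the four subcases of \cite[Lemma 4.3]{bd2}. None of the results
quoted above is used in our proof.

\begin{remark}
{\rm Several ingredients are borrowed. The statements of Lemmas
\ref{circle} and \ref{sphere}, the opening step in the proof of the
former, and the use of Poincar\'e duality at the end come from
\cite{bd2}. Our proof of Lemma \ref{sphere} is a condensed form of the
proofs of Lemmas 4.1, 4.2, 4.4 and 4.5 there. The idea of recognizing
a sphere from the subcomplex opposite a facet appears in
\cite[Lemma 3.1]{bd2}, where it is attributed to K\"uhnel. Gaifullin
\cite[Proposition 5.7]{g} uses collapsibility of the complexes
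$K_\sigma$ to recognize combinatorial manifolds, and the proof of
Lemma \ref{manifold} is a homological counterpart of his criterion. As
far as we know, the use of the duality between $K_\sigma$ and
$K_{\alpha\setminus\sigma}$, and the rest of the proof of Lemma
\ref{circle}, are new.}
\end{remark}

\section{Preliminaries and definitions}

In a $d$-dimensional weak pseudomanifold, each $i$-face with $i<d$ has
a $(d-i-1)$-dimensional weak pseudomanifold as its link. An
$m$-dimensional weak pseudomanifold has at least $m+2$ vertices and at
least $m+2$ facets, as one sees from a facet and its $m+1$ neighbours.
If it has exactly $m+2$ vertices, it is therefore the boundary of a
simplex. With one more vertex allowed, we have the following known
fact (cf.\ \cite{bd1}).

\begin{lemma}\label{split}
Let $N$ be an $m$-dimensional weak pseudomanifold whose vertices lie
in a set $W$ of size $m+3$. Then $W$ has a partition into two
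non-empty parts such that $W\setminus\{p,q\}$ is a facet of $N$
whenever $p$ and $q$ are in different parts.
\end{lemma}

\begin{proof}
Form a graph on $W$ by joining $p$ to $q$ when $W\setminus\{p,q\}$ is
a facet. A set of size $m$ lies in no facet or in two, so any three
points of $W$ span no edge or two edges. Choose a non-isolated point
$u$, let $W_2$ be the set of its neighbours, and put
$W_1=W\setminus W_2$. If $p\in W_1\setminus\{u\}$ and $q\in W_2$, then
$uq$ is an edge and $up$ is not. Hence $pq$ is an edge.
\end{proof}

Homology and cohomology have integer coefficients unless others are
shown. A space is {\em acyclic} if all its reduced homology groups
vanish; its reduced cohomology groups then vanish too. By a {\em
homology $d$-manifold} we mean a $d$-dimensional weak pseudomanifold
in which the link of each $i$-face, $0\leq i<d$, has the homology of
$S^{\,d-i-1}$. We shall use two classical duality theorems.

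\begin{prop}[Alexander duality, see {\cite[Theorem 1.1]{bt}}]\label{alex}
Let $K$ be a complex whose vertices lie in a set $W$ of size $n$, with
$W\notin K$, and let
$K^{*}=\{\tau\subseteq W : W\setminus\tau\notin K\}$. Then
$\widetilde H_i(K)\cong\widetilde H^{\,n-i-3}(K^{*})$ for all $i$. In
particular, if $K^{*}$ is acyclic then so is $K$.
\end{prop}

\begin{prop}[Poincar\'e duality, see {\cite[\S\S 63--68]{m}}]\label{poin}
If $K$ is a connected homology $d$-manifold with $H_d(K)\cong\ZZ$,
then for each $i$ the cup product
$H^i(K;\QQ)\times H^{d-i}(K;\QQ)\to H^d(K;\QQ)\cong\QQ$ is a
non-degenerate pairing.
\end{prop}

\section{Links of tetrahedra}

For the rest of the paper we assume, aiming at a contradiction, that
$M$ is a complementary 6-dimensional weak pseudomanifold on a set $V$
of 12 vertices. All links are taken in $M$. No face has eight or more
vertices, so {\em every set of at most four vertices is a face}.

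\begin{lemma}\label{circle}
If $\sigma$ is a $4$-face of $M$, then $\Lk(\sigma)$ is a single
circle.
\end{lemma}

\begin{proof}
The link is a disjoint union of circles with at most seven vertices in
all. Suppose there is more than one. Then one circle has a vertex set
$T$ of size three, and a second has its vertices in the tetrahedron
$C=V\setminus(\sigma\cup T)$. For $t\in T$, the set $C\cup\{t\}$ is
not a face, being the complement of the facet
$\sigma\cup(T\setminus\{t\})$. So the vertices of $\Lk(C)$ lie in
$\sigma$.

Apply Lemma \ref{split} to $\Lk(C)$ with $W=\sigma$, and to the second
circle with $W=C$. We get partitions into non-empty parts
$$
\sigma=\sigma_1\sqcup\sigma_2,\qquad C=C_1\sqcup C_2,
$$
which we number so that $\#\sigma_1\leq\#\sigma_2$ and
$\#C_1\leq\#C_2$. If $p$ and $q$ lie in different parts of the same
partition, then $(\sigma\cup C)\setminus\{p,q\}$ is a facet of $M$,
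and hence $T\cup\{p,q\}$ is not a face. Thus every face of $\Lk(T)$ is
contained in one of the four sets $\sigma_i\cup C_j$.

If $\#\sigma_1\leq\#C_1$, choose $x\in\sigma_1$ and note that
$\#(\sigma_1\cup C_j)\leq\#C=4$ for $j=1,2$. Otherwise choose
$x\in C_1$ and note that $\#(\sigma_i\cup C_1)<\#\sigma=5$ for
$i=1,2$. Either way, the two sets $\sigma_i\cup C_j$ which contain $x$
have size at most four, so $x$ lies in at most two tetrahedra of
$\Lk(T)$. This means that the link of the face $T\cup\{x\}$ has at
most two triangles. But that link is a 2-dimensional weak
pseudomanifold, and so has at least four.
\end{proof}

\begin{lemma}\label{sphere}
If $A$ is a tetrahedron of $M$, then $\Lk(A)$ triangulates the
$2$-sphere.
\end{lemma}

\begin{proof}
By Lemma \ref{circle}, $\Lk(A)$ is a closed surface, and it has at
most eight vertices. Suppose it is disconnected. Then it consists of
the boundaries of two tetrahedra $B$ and $C$, where
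$V=A\sqcup B\sqcup C$. For $c\in C$, the set $A\cup(C\setminus\{c\})$
is a face, so $B\cup\{c\}$ is not. Hence the vertices of $\Lk(B)$ lie
in $A$, and by symmetry so do those of $\Lk(C)$. Take a triangle
$A\setminus\{a\}$ of $\Lk(B)$. By complementarity $C\cup\{a\}$ is not
a face, which leaves $\Lk(C)$ with at most three vertices. This is
impossible. So $\Lk(A)$ is connected. Its Euler characteristic
$\chi(\Lk(A))$ is therefore at most 2, with equality only if it is a
sphere.

We now count the faces of $M$. We have $f_3=\binom{12}{4}=495$.
Complementarity gives $f_5=\frac12\binom{12}{6}=462$ and
$f_4+f_6=\binom{12}{5}=792$. Since $7f_6=2f_5$, we get $f_6=132$ and
$f_4=660$. An $i$-face contains $\binom{i+1}{4}$ tetrahedra, so
summing over all tetrahedra $A$ gives
$$
\sum_A\chi(\Lk(A))=5f_4-15f_5+35f_6=3300-6930+4620=2\times495.
$$
Hence each of the 495 terms equals 2.
\end{proof}

\section{Twelve-vertex homology manifold}

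Let $\alpha$ be any facet of $M$, and let $\beta=V\setminus\alpha$.
For $\sigma\subseteq\alpha$, put
$$
K_\sigma=\{\tau\subseteq\beta : \sigma\cup\tau\in M\}.
$$
Then $K_\alpha=\{\emptyset\}$. The set $\beta$ has five elements and
is not a face, while all its proper subsets are faces. So
$K_\emptyset$ is the boundary of a 4-simplex, a 3-sphere.

\begin{lemma}\label{acyclic}
If $\emptyset\neq\sigma\subsetneq\alpha$, then $K_\sigma$ is acyclic.
\end{lemma}

\begin{proof}
First let $\#\sigma=4$, $5$ or $6$. Then $\Lk(\sigma)$ is a sphere of
dimension 2, 1 or 0, by Lemma \ref{sphere}, Lemma \ref{circle} or the
definition of a weak pseudomanifold. Removing the closed facet
$\alpha\setminus\sigma$ from this sphere leaves an open disc, an open
arc or a point. Now $K_\sigma$ is the subcomplex of the sphere induced
on the vertices outside that facet. So the space which is left
deformation retracts onto $|K_\sigma|$\,: shrink the barycentric
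coordinates at the vertices of $\alpha\setminus\sigma$ to zero, and
rescale the others. Hence $K_\sigma$ is acyclic.

Next let $\#\sigma=1$, $2$ or $3$. For $\tau\subseteq\beta$,
complementarity gives
$$
\sigma\cup(\beta\setminus\tau)\notin M
\iff(\alpha\setminus\sigma)\cup\tau\in M.
$$
In the notation of Proposition \ref{alex} with $W=\beta$, this reads
$K_\sigma^{*}=K_{\alpha\setminus\sigma}$. The latter complex is
acyclic by the first paragraph, and therefore so is $K_\sigma$.
\end{proof}

\begin{lemma}\label{manifold}
$M$ is a connected homology $6$-manifold with
$H_3(M)\cong H_6(M)\cong\ZZ$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a non-maximal face of $M$, possibly empty. Choose the
facet $\alpha$ so that it contains $\sigma$, and put $m=6-\#\sigma$.
Each face of $\Lk(\sigma)$ is uniquely of the form $\tau\cup\rho$ with
$\rho\subseteq\alpha\setminus\sigma$ and $\tau\in K_{\sigma\cup\rho}$.
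Let $L_j$ be the subcomplex formed by the faces with $\#\rho\leq j$.
Then
$$
K_\sigma=L_0\subseteq L_1\subseteq\cdots\subseteq L_m\subseteq\Lk(\sigma).
$$
Since $K_\alpha=\{\emptyset\}$, the only face of $\Lk(\sigma)$ outside
$L_m$ is the $m$-face $\alpha\setminus\sigma$.

Let $1\leq j\leq m$, and orient all faces by an ordering of $V$ in
which $\beta$ comes first. The relative chain complex of
$(L_j,L_{j-1})$ has as a basis the faces $\tau\cup\rho$ with
$\#\rho=j$. Deleting a vertex of $\rho$ gives a face of $L_{j-1}$, so
the relative boundary map acts on $\tau$ alone. This chain complex is
thus the direct sum of the augmented chain complexes of the
$K_{\sigma\cup\rho}$, shifted in degree by $j$. Each of these sets
$\sigma\cup\rho$ has between one and six elements, so Lemma
\ref{acyclic} gives
$$
H_i(L_j,L_{j-1})\;\cong
\bigoplus_{\rho\subseteq\alpha\setminus\sigma,\ \#\rho=j}
\widetilde H_{i-j}(K_{\sigma\cup\rho})\;=\;0
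\qquad\mbox{for all } i.
$$
Consequently $L_m$ has the homology of $K_\sigma$.

If $\sigma\neq\emptyset$, then $\Lk(\sigma)$ is obtained by attaching
one $m$-cell to the acyclic complex $L_m$, and so has the homology of
$S^{\,m}$. Thus $M$ is a homology 6-manifold. If $\sigma=\emptyset$,
then $M=\Lk(\sigma)$ is obtained by attaching one 6-cell to a complex
with the homology of $S^{\,3}$. Hence $H_0(M)$, $H_3(M)$ and $H_6(M)$
are all isomorphic to $\ZZ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{manifold}, $H^3(M;\QQ)$ is spanned by a single non-zero
class $x$, and $x\smile x\neq0$ by Proposition \ref{poin}. But $x$ has
odd degree, so $x\smile x=-\,x\smile x$, and hence $x\smile x=0$. This
contradiction shows that $M$ does not exist.
\end{proof}

\end{document}
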